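\documentclass[leqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\MC}{{\rm MC}}
\newcommand{\J}{{\bf J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ta}{{\sf a}}
\newcommand{\tb}{{\sf b}}
\newcommand{\tc}{{\sf c}}
\newcommand{\td}{{\sf d}}
\newcommand{\te}{{\sf e}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the classification of orthogonally rigid $G_2$-local systems}
\author{Claude}
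\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Dettweiler and Reiter, of the orthogonally rigid local systems of rank $7$ with monodromy group dense in $G_2$. It covers the construction, the existence and the number of these systems, and it needs no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

The exceptional group $G_2=G_2(\CC)$ is an irreducible subgroup of $\SO_7$. Let $D\subset\PP^1$ consist of $r+1$ points. An irreducible orthogonal local system of rank $n$ on $\PP^1\setminus D$, with local monodromies $g_1,\dots,g_{r+1}$, is called \emph{orthogonally rigid} if
\begin{equation}\label{rigid}
\sum_{i=1}^{r+1}{\rm codim}\,C_{O_n}(g_i)=2\dim O_n .
\end{equation}
Katz \cite{Katz96} showed that the irreducible local systems which are rigid for $\GL_n$ come from rank one by middle convolutions and twists. Dettweiler and Reiter \cite{DR11} found the following counterpart.

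\begin{thm}\label{intro}
Let $\LL$ be an orthogonally rigid local system of rank $7$ on $\PP^1\setminus D$, with nontrivial local monodromy at each point of $D$ and with monodromy group Zariski dense in $G_2$. Then $D$ has three or four points, and $\LL$ is obtained from rank one by middle convolutions, twists by systems of rank one, tensor operations and rational pullbacks. If the local monodromies are quasi-unipotent, then $\LL$ is motivic.
\end{thm}

As in \cite{DR11}, the tensor operations are the tensor product of two systems already constructed, $\Sym^2$ and $\Lambda^2$, the last with its trivial summand removed in the symplectic case. The full result, Thm.~\ref{main}, also gives the possible local monodromies and the number of local systems for each of them. At some special eigenvalues the tables of \cite{DR11} need a correction, see Remark~\ref{tables}.

The proof in \cite{DR11} follows about fifty tuples of Jordan forms through chains of convolutions. It bounds the number of $G_2$-systems by reduction modulo $\ell$ and a computer evaluation of character sums for the finite groups $G_2(q)$. For existence it uses alternating squares of differential operators of order $7$, again found by computer, and the classification of the $\GL_7$-rigid case in \cite{DR10}.

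We use none of these. They are replaced by three observations.
\begin{itemize}
\item A monodromy tuple is encoded by a rational matrix function $R(q)$, which convolution multiplies by a scalar function. One such operation reduces three of the four families, for all values of their parameters.
\item Whether a triple with suitable Jordan forms lies in $G_2$ depends on one sign in $\Spin_7$. This sign can be read off from $R(-1)$.
\item In the fourth family, two short root elements have a normal form which is visible in the root system. Everything then follows from one $3\times3$ determinant.
\end{itemize}

Several ideas are taken over from \cite{DR11}: lowering the rank by a double convolution (cf.\ \cite[Cor.~5.15]{DR00}), continuing by exceptional isomorphisms, the chain of reductions in the case $P_3$, and the quadratic pullbacks in the cases $P_2$ and $P_5$ (see also \cite{DR06}). The detection of $G_2$ by an Euler characteristic is due to Katz \cite[4.1]{Katz90}. It is applied to $\Lambda^3$ in \cite{DR10}, and we apply it to the spin representation. The function $R$ is a transfer function in the sense of linear systems theory and plays the role of a Mellin transform. Lemma~\ref{R} combines Kalman's uniqueness of minimal realizations \cite{Kalman} with the Killing--Coxeter identity.

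\section{Preliminaries on the middle convolution}

We place one point of $D$ at $\infty$ and identify a local system with the tuple $(A,h_1,\dots,h_k)$ of its monodromies at the other points. Throughout,
\[ B=Ah_1\cdots h_k \]
is the inverse of the monodromy at $\infty$. The points may be taken in any order. We recall three known results.

\begin{lem}[Scott \cite{Scott}]\label{scott}
If $g_1,\dots,g_{r+1}\in\GL(E)$ have product $1$ and generate $\Gamma$, then
\[ \sum\rk(g_i-1)\ \ge\ 2\dim E-\dim E^\Gamma-\dim (E^\vee)^\Gamma . \]
\end{lem}

Applied to the endomorphisms of an irreducible system of rank $n$, this gives
\begin{equation}\label{count}
\sum\dim C_{\GL_n}(g_i)\le (r-1)n^2+2 .
\end{equation}
The system is called \emph{linearly rigid} if equality holds.

\begin{thm}[{\cite[Chap.~1, 5, 6]{Katz96}, \cite[Thms.~1.1, 2.4]{DR07}}]\label{katz}
Let $(h_0,\dots,h_k)$ be an irreducible tuple of rank $n\ge2$ with product $B$, and let $\lambda\ne0,1$.
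\begin{enumerate}
\item The middle convolution $\MC_\lambda$ turns it into an irreducible tuple $(h_0',\dots,h_k')$, with product $B'$, of rank $\sum\rk(h_i-1)+\rk(\lambda B-1)-n$. One has the conjugacies
\[ h_i'|_{\im(h_i'-1)}\sim\lambda h_i|_{\im(h_i-1)},\qquad B'|_{\im(B'-\lambda)}\sim\lambda B|_{\im(\lambda B-1)}, \]
which together with the rank determine the new Jordan forms.
\item $\MC_{1/\lambda}$ is inverse to $\MC_\lambda$. By Poincar\'e duality, dualizing interchanges these two operations, and $\MC_{-1}$ interchanges orthogonal and symplectic tuples.
\item A linearly rigid tuple is determined by its Jordan forms, and is obtained from rank one by middle convolutions and twists.
\end{enumerate}
\end{thm}

We write $[f]$ for the companion matrix of a monic polynomial $f(q)$, and $\J(n)$ for a unipotent Jordan block of size $n$. We put
\[ p_z=(q-z)(q-z^{-1}),\qquad Q_z=[p_z],\qquad\text{so that }Q_{\pm1}\sim\pm\J(2). \]

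\begin{lem}[{Levelt, see \cite[Section~3]{BH}}]\label{levelt}
Let $f,g$ be monic of degree $n\ge2$ with $f(0)g(0)\neq0$. An irreducible pair $(A,h)$ with $\rk(h-1)=1$, such that $A$ and $B$ have characteristic polynomials $f$ and $g$, exists if and only if $f$ and $g$ are coprime. It is then unique and linearly rigid, and $A\sim[f]$, $B\sim[g]$.
\end{lem}

Put $h_0=A$, factor $h_i-1=u_iv_i$ through $\Phi_i=\im(h_i-1)$, and let $M_{ij}=v_iu_j$. The matrices which define $\MC_\lambda$ in \cite[Section~2.1]{DR07}, read modulo $\bigoplus\ker(h_i-1)$, give factorizations of the $h_i'-1$ through the same spaces $\Phi_i$, with
\begin{equation}\label{matrices}
M'_{ij}=M_{ij}\quad(i<j),\qquad \delta_{ij}+M'_{ij}=\lambda(\delta_{ij}+M_{ij})\quad(i\ge j).
\end{equation}
Now keep only the indices $i,j\ge1$. Let $\Phi=\bigoplus_{i\ge1}\Phi_i$ and $m=\dim\Phi$. Let $u$ be the row of the $u_i$ and $v$ the column of the $v_i$. Write $vu=U+L$, where $U$ consists of the blocks with $i<j$, and define
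\[ R(q)=1+L+q\,v(A-q)^{-1}u . \]
Note that $R(\infty)=1-U$. Call $(A,u,v)$ \emph{minimal} if the spaces $A^ju(\Phi)$, $j\geq0$, span everything and $\bigcap_{j\ge0}\ker vA^j=0$. This span and this intersection are invariant under the tuple, so irreducible tuples with $m>0$ are minimal.

\begin{lem}\label{R}
\begin{enumerate}
\item A minimal triple $(A,u,v)$ is determined up to isomorphism by $R$.
\item For any tuple, $h_1\cdots h_k=1+u(1-U)^{-1}v$. With this factorization, the function of the pair $(A,h_1\cdots h_k)$ is $R(\infty)^{-1}R(q)$. Moreover
\[ \det R(q)=\det(B-q)/\det(A-q). \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The expansion of $R(q)-R(0)$ at $\infty$ gives all the $vA^ju$. The underlying space is a quotient of $\Phi[q]$ by $q^j\xi\mapsto A^ju\xi$. The kernel consists of the elements whose image is killed by all $vA^j$, so it is known, and so are $A$, $u$ and $v$.

(2) The first formula is the expansion of $\prod(1+u_iv_i)$. With $\bar v=(1-U)^{-1}v$, the function of the pair is $1+\bar vu+q\bar v(A-q)^{-1}u=(1-U)^{-1}R(q)$. It also equals $1+\bar v(A-q)^{-1}Au$, which has the same determinant as $1+(A-q)^{-1}Au\bar v=(A-q)^{-1}(B-q)$.
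\end{proof}

For the rest of this section, tuples are irreducible and $\rk(h_1-1)\ge2$. Let $a_\alpha$ and $b_\alpha$ be the numbers of Jordan blocks of $A$ and $B$ with eigenvalue $\alpha$. Scott's lemma for $(A/\alpha,h_1,\dots,h_k,\alpha B^{-1})$ says that
\begin{equation}\label{blocks}
a_\alpha+b_\alpha\le m .
\end{equation}
So we can define $m$ integers, the \emph{indices at $\alpha$}: the negatives of the sizes of these blocks of $A$, the sizes of these blocks of $B$, and $m-a_\alpha-b_\alpha$ zeros.

For $\alpha\ne\beta$, let $T_{\alpha,\beta}$ be the operation which divides $A$ by $\alpha$, applies $\MC_{\alpha/\beta}$, and multiplies the new $A$ by $\beta$. For $z\ne1$ put
\[ T_z=T_{z,1}\circ T_{1/z,1},\qquad \varphi_z(q)=p_z(q)/(q-1)^2 . \]

\begin{prop}\label{T}
Let $T_z(A,h_1,\dots,h_k)=(A',h_1',\dots,h_k')$.
\begin{enumerate}
\item The new function is $R'=\varphi_zR$.
\item Each index at $\alpha$ is increased by the order of $\varphi_z$ at $\alpha$. The restriction of $h_i$ to $\im(h_i-1)$ keeps its Jordan form.
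\item $T_z$ is a bijection on isomorphism classes, with inverse $T_{1,z}\circ T_{1,1/z}$, and it commutes with duality.
\item If $k=2$, the pair $(A,h_1h_2)$ is irreducible and $\rk(h_1h_2-1)=m$, then $T_z(A,h_1h_2)\cong(A',h_1'h_2')$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $(q-1)R(q)=q\,(1-U+G(q))-(1+L)$, where
\[ G(q)=v(A-1)(A-q)^{-1}u=(vu_0)(1+M_{00}-q)^{-1}(v_0u). \]
By \eqref{matrices}, $\MC_\lambda$ multiplies $vu_0$, $1+M_{00}$ and $1+L$ by $\lambda$, and it fixes $v_0u$ and $U$. So the new functions satisfy $G'(\lambda q)=G(q)$ and $(\lambda q-1)R'(\lambda q)=\lambda(q-1)R(q)$. Replacing $A$ by $cA$ replaces $R(q)$ by $R(q/c)$. Hence $T_{\alpha,\beta}$ multiplies $R$ by $(q-\alpha)/(q-\beta)$.

(2) By Thm.~\ref{katz}(1), $T_{\alpha,\beta}$ changes the rank by $m-a_\alpha-b_\beta$. It shortens by one the blocks of $A$ at $\alpha$ and of $B$ at $\beta$, and it lengthens by one those of $A$ at $\beta$ and of $B$ at $\alpha$. To fill up the rank, $A$ gets $m-a_\beta-b_\beta$ new blocks of size one at $\beta$, and $B$ gets $m-a_\alpha-b_\alpha$ at $\alpha$. So the indices rise by one at $\alpha$ and fall by one at $\beta$. Under $T_z$ the restriction of $h_i$ is multiplied by $z\cdot z^{-1}$.

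(3) By the proof of (1) and Lemma~\ref{R}(1), the $T_{\alpha,\beta}$ commute with each other, and $T_{\beta,\alpha}$ inverts $T_{\alpha,\beta}$. Dualizing interchanges $T_{z,1}$ and $T_{1/z,1}$.

(4) By Lemma~\ref{R}(2) and $\varphi_z(\infty)=1$, both sides come from minimal triples with the function $\varphi_zR(\infty)^{-1}R$.
\end{proof}

\section{Jordan forms in $G_2$ and spin groups}\label{sec3}

An element $g\in G_2$ has eigenvalues $1,x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}$ with $x_1x_2x_3=1$. Hence
\begin{equation}\label{trace}
1+\tr g=(1+x_1)(1+x_2)(1+x_3).
\end{equation}
The centralizer of a semisimple element is a maximal torus, $\GL_2$, $\SL_3$, $\SO_4$ or $G_2$. Running through the unipotent classes of these groups, one finds the well-known list of nontrivial conjugacy classes below, cf.\ \cite[Section~1.3]{DR10}. Each class is determined by its Jordan form and is stable under inversion. Here $\omega$ is a primitive cube root of unity.
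\[
\begin{array}{|l|l|c|c|}
\hline
\text{type}&\text{Jordan form}&\dim(\text{class})&\rk(g-1)\\ \hline
\ta&(\J(2),\J(2),1_3)&6&2\\
\ta'&(\omega1_3,\omega^{-1}1_3,1)&6&6\\ \hline
\tb&(\J(3),\J(2),\J(2))&8&4\\
\tb'&(-1_4,1_3)&8&4\\ \hline
\tc(y),\ y\ne1&(Q_y,Q_y,1_3)&10&4\\
\tc(1)&(\J(3),\J(3),1)&10&4\\ \hline
\td(z),\ z^2\ne1\ne z^3&(z,z,z^{-1},z^{-1},z^2,z^{-2},1)&10&6\\
\td(\omega^{\pm1})&(\omega\J(2),\omega,\omega^{-1}\J(2),\omega^{-1},1)&10&6\\
\td(-1)&(-\J(2),-\J(2),\J(3))&10&6\\ \hline
\te(x_1,x_2,x_3)&\text{regular, with eigenvalues }1,x_j^{\pm1}&12&6\\ \hline
\end{array}
\]
A regular element has one block for each eigenvalue other than $-1$. If $-1$ occurs, it has two blocks, of sizes $(1,1)$ or $(3,1)$. The types $\ta$ and $\tb$ are the long and the short root elements. For $y\ne1$, an element of type $\tc(y)$ is the matrix $Q_y$ in a long root subgroup $\SL_2$, and so it is a product of two elements of type $\ta$.

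\begin{lem}\label{dense}
An irreducible subgroup of $G_2$ containing an element of type $\ta$ or $\tb$ is dense. Two dense tuples in $G_2$ which are conjugate in $\GL_7$ are conjugate in $G_2$.
\end{lem}

\begin{proof}
The identity component of the closure contains a nontrivial unipotent element. As $7$ is prime, it is irreducible by Clifford's theorem, and then simple. Among the simple groups of rank at most $2$, only $A_1$ and $G_2$ have an irreducible representation of degree $7$, and for $A_1$ the nontrivial unipotent elements act as $\J(7)$. The second claim holds because all automorphisms of $G_2$ are inner.
\end{proof}

Elements of $O_n$ with the same Jordan form are conjugate in $O_n$. We use the exceptional isomorphisms
\[ \Spin_4=\SL_2\times\SL_2,\qquad \Spin_5=\Sp_4,\qquad\Spin_6=\SL_4, \]
given by $\otimes$ and $\Lambda^2$. The Jordan form of an element of $\SO_n$ thus determines the class of its lift up to sign, and up to interchanging the factors ($n=4$) or dualizing ($n=6$).

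\begin{lem}\label{wedge}
Let $H$ be a tuple in $\SL_4$. If $\Lambda^2H$ is irreducible, or is the sum of a trivial line and an irreducible tuple, then $H$ is irreducible. The converse holds if $H$ is not orthogonal and is not isomorphic to a twist of $H$ or $H^\vee$ by a nontrivial character.
\end{lem}

\begin{proof}
A proper nonzero invariant subspace of $H$ gives a nonzero isotropic invariant subspace of $\Lambda^2H$, which proves the first claim. For the converse, the hypotheses exclude invariant lines in
\[ \Lambda^2(\Lambda^2H)=\mathfrak{sl}(H)\quad\text{and}\quad\Lambda^3(\Lambda^2H)=\Sym^2H\oplus\Sym^2H^\vee, \]
and nontrivial invariant lines in $\Lambda^2H$. So the semisimple representation $\Lambda^2H$ has no invariant subspace of dimension $2$ or $3$, and the claim follows.
\end{proof}

Let $\chi$ be the character of the spin representation of $\Spin_n$ (for even $n$, of the sum of the two half-spin representations). For a lift $\tilde g$ of $g\in\SO_n$, the square $\chi(\tilde g)^2$ is a fixed nonzero multiple of $\det(1+g)$. Consider a tuple in $\SO_n$ such that $-1$ is not an eigenvalue of $A$ and each $h_i$ has the Jordan form $(\J(2),\J(2),1_{n-4})$. Let $\tilde h_i$ be the unipotent lift of $h_i$. The number
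\[ \sigma(A,h_1,\dots,h_k)=\chi(\tilde A\tilde h_1\cdots\tilde h_k)/\chi(\tilde A) \]
does not depend on the lift $\tilde A$.

\begin{lem}\label{sign}
The eigenvalues of $R(-1)$ have even multiplicities, and $\sigma$ is their product, each taken with half its multiplicity. In particular, adding a trivial summand does not change $\sigma$, and multiplying $R(-1)$ by $c$ multiplies $\sigma$ by $c^k$.
\end{lem}

\begin{proof}
Replace each $h_i$ by $1+t(h_i-1)=\exp(t(h_i-1))$. Then $\sigma$ becomes a polynomial $P(t)$ with $P(0)=1$, and $R$ becomes $1+t(R-1)$. By Lemma~\ref{R}(2), $P(t)^2=\prod(1+t(\rho-1))$, where $\rho$ runs through the $2k$ eigenvalues of $R(-1)$. So each $\rho\ne1$ has even multiplicity, and then so has $\rho=1$. Take the square root and put $t=1$.
\end{proof}

The stabilizers in $\Spin_7$ of the non-isotropic spinors map isomorphically onto the conjugates of $G_2$, and they act on the spinors as $\CC^7\oplus1$. The stabilizer of a nonzero isotropic spinor preserves an isotropic $3$-space of $\CC^7$. See \cite{Igusa} for these facts.

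\begin{prop}\label{crit}
Let $(A,h)$ be an irreducible pair in $\SO_7$ such that $(A,h,B)$ has the Jordan forms $(\td(z),\ta,\te)$, or $(\td(z),\tc(y),\tb)$ with $y\ne1$. Write $h=h_1\cdots h_k$, with $k=1$ or $2$ respectively, where the $h_i$ are elements of type $\ta$ in one conjugate of $G_2$.
\begin{enumerate}
\item If $A$ or $B$ has the eigenvalue $-1$, then the pair lies in a conjugate of $G_2$.
\item Otherwise it does so if and only if $\sigma(A,h_1,\dots,h_k)=(1+\tr B)/(1+\tr A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a lift $\tilde g$ \emph{good} if it acts on the spinors with the Jordan form of $g\oplus1$. Each of $A,h,B$ has a good lift. That of $h$ is unique and equals $\tilde h_1\cdots\tilde h_k$. If the pair lies in a conjugate of $G_2$, there are good lifts with $\tilde A\tilde h=\tilde B$, and the equation in (2) follows.

Conversely, it suffices to find lifts with $\tilde A\tilde h=\tilde B$ and with $\rk(\tilde g-1)=\rk(g-1)$ for all three. These ranks add up to $14<2\cdot8$, so Scott's lemma gives a nonzero fixed spinor. It is non-isotropic because the pair is irreducible.

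In case (1), the element with eigenvalue $-1$ has type $\td$ or $\te$, so it has two blocks at $-1$. Both of its lifts therefore have $\rk(\tilde g-1)=6$, and we take good lifts of the other two elements. In case (2), take good lifts $\tilde A$ and $\tilde h$. The equation says that $\chi(\tilde A\tilde h)=1+\tr B$, which is nonzero by \eqref{trace}. So $\tilde A\tilde h$ is the good lift of $B$.
\end{proof}

\section{The possible cases}

We keep the names of the cases from \cite{DR11}, and write $P_2'$ for the linearly rigid part of $P_2$.

\begin{prop}\label{cases}
A local system with nontrivial local monodromies and with monodromy group dense in $G_2$ is orthogonally rigid if and only if its types are, up to order,
\[ P_1:(\td,\ta,\te),\quad P_2:(\tb,\tb,\te),\quad P_2':(\tb',\tb,\te),\quad P_3:(\td,\tc,\tb)\quad\text{or}\quad P_5:(\ta',\ta,\ta,\tc). \]
\end{prop}

\begin{proof}
Since $\mathfrak{so}_7=\mathfrak g_2\oplus\CC^7$, the codimension of $C_{O_7}(g)$ is the sum of the last two entries in the table. By Scott's lemma for $\mathfrak g_2$ and $\CC^7$, the class dimensions add up to at least $28$ and the ranks to at least $14$. So \eqref{rigid} holds if and only if both bounds are attained. The dimensions are then $(10,6,12)$, $(8,8,12)$, $(10,10,8)$, $(6,6,6,10)$ or $(6,6,8,8)$. The rank sum $14$ leaves the listed types, together with $(\tb',\tb',\te)$ and $(\td,\tc,\tb')$. The first of these generates a dihedral group. The second violates \eqref{count}, since $11+17+25>51$.
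\end{proof}

\section{The main result}

\begin{thm}\label{main}
The local systems of Thm.~\ref{intro} have the types listed in Prop.~\ref{cases}, and they can be constructed as stated in Thm.~\ref{intro}. For given points and given Jordan forms, the number $N$ of their isomorphism classes is as follows.
\begin{enumerate}
\item The case $P_1$, $(\td(z),\ta,\te(x_1,x_2,x_3))$: $N=0$ if some $x_j$ equals $z^{\pm1}$, or if $z^2=-1$ and some $x_j$ equals $-1$. Otherwise $N=1$.
\item The case $P_2'$, $(\tb',\tb,\te(x_1,x_2,x_3))$: $N=0$ if some $x_j$ or some $x_i/x_j$ equals $-1$. Otherwise $N=1$.
\item The case $P_2$, $(\tb,\tb,\te)$:
\[ N=\begin{cases}
4&\text{if $\te$ is semisimple,}\\
2&\text{if $\te$ has a block of size $2$,}\\
1&\text{if $\te$ is $\J(7)$ or $(\omega\J(3),\omega^{-1}\J(3),1)$,}\\
0&\text{if $\te$ is $(-\J(3),-1,\J(3))$.}
\end{cases}\]
\item The case $P_3$, $(\td(z),\tc(y),\tb)$: $N=0$ if $y=1$ or $y^2=z^2=-1$. Apart from this, $N=1$ if $y\in\{z^{\pm1},z^{\pm3}\}$, and $N=2$ if not.
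\item The case $P_5$, $(\ta',\ta,\ta,\tc(y))$: $N=0$ if $y=\omega^{\pm1}$. Otherwise $N=1$.
\end{enumerate}
\end{thm}

By Lemma~\ref{dense}, $N$ is also the number of dense tuples up to conjugation in $G_2$.

We begin the proof with some common notation. In the cases $P_1,P_3,P_5$, let $V=(A,h_1,\dots,h_k)$ be any irreducible \emph{orthogonal} tuple for which $(A,h_1,\dots,h_k,B)$ has the given Jordan forms. Put
\[ W=T_z(V)=(A',h_1',\dots,h_k'), \]
with $z=\omega$ in the case $P_5$. It is irreducible and self-dual. In each case $A'$ will have exactly one unipotent block of size $3$ or $5$. So $W$ is not symplectic, and hence it is orthogonal.

If $A$ has type $\td(z)$, it contributes the indices $(-1,-1)$ at $z^{\pm1}$ and the index $-1$ at $1$. There are two exceptions: for $z^3=1$ the pair is $(-2,-1)$, and for $z=-1$ the indices are $(-2,-2)$ and $-3$. By Prop.~\ref{T}(2), the blocks of $A$ turn into
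\[ D_z=(\J(3),z^2,z^{-2})\quad(z\ne-1),\qquad D_{-1}=\J(5). \]
In all cases $D_z\oplus1\sim\Lambda^2[p_z^2]$. With $\tau=z+z^{-1}$ we have
\begin{equation}\label{tau}
1+\tr A=\tau(\tau+2),\qquad\varphi_z(-1)=(\tau+2)/4 .
\end{equation}

\subsection{The case $P_1$}

Here $m=2$. By \eqref{blocks}, $z$ is not an eigenvalue of $B$, and $-1$ is not a common eigenvalue of $A$ and $B$. These are the conditions in the theorem, and we now assume them.

Let $l\in\{1,3,7\}$ be the size of the unipotent block of $B$. Under $T_z$ this index becomes $l-2$, and the other blocks of $B$ are unchanged. So $W$ has rank $6$ if $l=1$, and rank $5$ otherwise. Let $W^+$ be $W$ or $W\oplus1$ accordingly. Its Jordan forms are the alternating squares of
\[ [p_z^2],\qquad(\J(2),1_2),\qquad[f],\qquad\text{where } f=(q-1)(q-x_1)(q-x_2)(q-x_3). \]
Indeed, for $l=1$ we have $[f]\sim1\oplus C$ with $C$ regular in $\SL_3$, and $\Lambda^2[f]\sim C\oplus C^{-1}$. For $l=3$ we have $[f]\sim\J(2)\oplus Q_x$ and $\Lambda^2[f]\sim1_2\oplus(\J(2)\otimes Q_x)$. For $l=7$ we have $\Lambda^2\J(4)\sim(\J(5),1)$.

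Hence $W^+\cong\Lambda^2H$ for an irreducible pair $H=(A_H,h_H)$ in $\SL_4$ with
\[ A_H\sim[p_z^2],\qquad h_H\sim(\J(2),1_2),\qquad B_H\sim\epsilon[f],\quad\epsilon=\pm1 . \]
We claim that $V$ lies in a conjugate of $G_2$ if and only if one can take $\epsilon=1$.

Suppose first that neither $A$ nor $B$ has the eigenvalue $-1$. On $\SL_4$ we have $\chi(g)=\tr g+\tr g^{-1}$, so $\sigma(W)=\epsilon(1+\tr B)/(4\tau)$. By Lemma~\ref{sign} and \eqref{tau},
\[ \sigma(V)=\frac{4}{\tau+2}\,\sigma(W)=\epsilon\,\frac{1+\tr B}{1+\tr A}, \]
and Prop.~\ref{crit}(2) proves the claim. In the remaining cases $V$ lies in a conjugate of $G_2$ by Prop.~\ref{crit}(1), and we must dispose of $\epsilon=-1$. For $z=-1$ this sign is impossible by Lemma~\ref{levelt}. For $z^2=-1$ we replace $A_H$ by $-A_H$, which is conjugate to it. If some $x_j=-1$, then $-[f]\sim[f]^{-1}$, and we replace $H$ by $H^\vee$. The claim follows.

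By Lemma~\ref{levelt} there is exactly one $H$ with $\epsilon=1$, and it is linearly rigid. This gives the construction and $N\le1$.

For existence, we apply Lemma~\ref{wedge} to this $H$. It contains a transvection, so it is not orthogonal. Suppose that $H$ is a twist of $H$ or $H^\vee$ by a character $\mu\ne1$. Then $\mu(h)=1$, and multiplication by $\mu(A)=\mu(B)$ preserves $\{z,z^{-1}\}$. So $\mu(B)=z^2=-1$ and $f(-1)=0$, which was excluded. Thus $\Lambda^2H$ is $W$ or $W\oplus1$ with $W$ irreducible. For $l=1$ there is no trivial summand, because $\Lambda^2B_H$ has no fixed vector. For $l>1$ there is one, because $a_1=b_1=2$ would violate \eqref{blocks}. So $W$ has the Jordan forms found above, and $V=T_z^{-1}(W)$ has the required ones. Being irreducible and self-dual of odd rank, $V$ is orthogonal. By the claim and Lemma~\ref{dense}, it is dense in a conjugate of $G_2$.

\subsection{The cases $P_2$ and $P_2'$}

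Fix a maximal torus $S$ and an involution $\theta\in G_2$ which inverts it; the Chevalley involution is inner, so $\theta$ exists. Let $\gamma=\mu+\nu$ with $\gamma,\mu,\nu$ short roots. The long roots next to $\gamma$ are $\delta=\gamma+\mu$ and $\delta'=\gamma+\nu$, and $\gamma,\delta$ is a basis of the characters of $S$. With root vectors $E_\gamma,E_\delta$ put
\[ X=sE_\gamma+tE_\delta,\qquad g_{s,t}=\exp X . \]

\emph{Step 1. Every dense pair $(g,g')$ of elements of type $\tb$ is conjugate to a pair $(g_{s,t},\theta g_{s,t}\theta)$ with $st\ne0$.}

The root groups of $\gamma,\delta,\delta'$ generate a normal subgroup $N_\gamma$ of the parabolic subgroup defined by the coroot of $\gamma$. Any two parabolic subgroups share a maximal torus. So we may assume that $g\in N_\gamma$ and $g'\in N_{\gamma'}$ for a short root $\gamma'$. Root groups whose roots lie in a closed half-plane are contained in a proper parabolic subgroup. The roots of $N_\gamma$ are within $30^\circ$ of $\gamma$, so density forces $\gamma'=-\gamma$.

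Write $\log g=sE_\gamma+\xi$ and $\log g'=s'E_{-\gamma}+\xi'$, with $\xi\in\langle E_\delta,E_{\delta'}\rangle$ and $\xi'\in\langle E_{-\delta},E_{-\delta'}\rangle$. The group $\SL_2$ of the roots orthogonal to $\gamma$ fixes $E_{\pm\gamma}$ and acts on these two planes by dual standard representations. We have $ss'\ne0$, since $g$ and $g'$ are not long root elements. If $\xi$ and $\xi'$ paired to zero, we could move them into $\CC E_\delta$ and $\CC E_{-\delta'}$; but $\pm\gamma,\delta,-\delta'$ lie in a closed half-plane. So we can move them to nonzero multiples of $E_\delta$ and $E_{-\delta}$. Conjugation by $S$ now achieves $g'=\theta g\theta$.

\smallskip
\emph{Step 2. If $st\ne0$, then $g_{s,t}$ has type $\tb$ and the pair $(g_{s,t},\theta g_{s,t}\theta)$ is dense.}

Choose weight vectors $e_0,e_\gamma,e_\mu,e_\nu$ and $f_\alpha=\theta e_\alpha$ ($\alpha=\gamma,\mu,\nu$) with $(e_0,e_0)=(e_\alpha,f_\alpha)=1$. Since $\det\theta=1$, we have $\theta e_0=-e_0$. After rescaling $E_\gamma$ and $E_\delta$, the skew operator $X$ kills $e_\gamma,e_\mu,e_\nu$ and satisfies
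\[ Xe_0=-ae_\gamma,\qquad Xf_\gamma=ae_0+te_\mu,\qquad Xf_\mu=se_\nu-te_\gamma,\qquad Xf_\nu=-se_\mu, \]
where $a$ is a fixed nonzero multiple of $s$. So $X$ has rank $4$ and $X^2=-a^2(\,\cdot\,,e_\gamma)e_\gamma$, which gives the type $\tb$.

Let $E$ be a subspace invariant under $X$ and $Y=\theta X\theta$. By the formula for $X^2$, the vector $e_\gamma$ lies in $E$ or in $E^\perp$, say in $E$. From $Y^2e_\gamma=-a^2f_\gamma$ and $XYe_\gamma=(a^2-t^2)e_\gamma+st\,e_\nu$ we get $f_\gamma,e_\nu\in E$, and by symmetry $f_\nu\in E$. Applying $X$ and $Y$ again gives $e_\mu,f_\mu,e_0\in E$. So the pair is irreducible, and Lemma~\ref{dense} applies.

\smallskip
\emph{Step 3. The eigenvalues of $C=\theta g_{s,t}$, for $st\ne0$.}

Order the basis as $(e_\alpha),e_0,(f_\alpha)$. In the matrix $g_{s,t}-q\theta$, add $q$ times the first block row to the third, and then eliminate with the middle entry $1+q$. This gives
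\[ \det(C-q)=(1+q)\det\begin{pmatrix}1-q^2+\frac{a^2q(1-q)}{2(1+q)}&-qt&0\\ qt&1-q^2&-qs\\0&qs&1-q^2\end{pmatrix}=(1-q)\,q^3F(q+q^{-1}), \]
where
\[ F(w)=(w+2+a^2/2)(w^2-4+s^2)+t^2(w+2). \]
Let $1,x_j^{\pm1}$, with $x_1x_2x_3=1$, be the eigenvalues of $C$. The roots of $F$ are $w_j=x_j+x_j^{-1}$. Put $\pi=\prod(1+x_j)$. Then
\begin{equation}\label{sym}
2+\sum w_j=\pi,\qquad\prod(2+w_j)=\pi^2,\qquad\prod_{i<j}(w_i+w_j)=\pi\prod_{i<j}(x_i+x_j).
\end{equation}
The coefficient of $w^2$ in $F$ and the value $F(-2)$ give $\pi=-a^2/2=s^2$. The value at $s^2-2=\sum w_j$ then gives $t^2$:
\begin{equation}\label{st}
s^2=\prod(1+x_j),\qquad t^2=\prod_{i<j}(x_i+x_j).
\end{equation}
Conversely, let $x_1x_2x_3=1$, assume that these two products are nonzero, and define $s,t$ by \eqref{st}. By \eqref{sym}, the monic cubics $F$ and $\prod(w-w_j)$ have the same second coefficient and agree at $-2$ and at $s^2-2$. So they are equal.

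\smallskip
\emph{Step 4. The count.}

By Step 1, the members of a dense pair of type $(\tb,\tb)$ are interchanged by an involution. It is unique, since $G_2$ has trivial centre. A subgroup of index at most $2$ in a dense group is dense. Hence $(\theta',g)\mapsto(\theta'g\theta',g)$ is a bijection from the dense pairs of type $(\tb',\tb)$ to those of type $(\tb,\tb)$. It is a quadratic pullback, and it replaces the product $C$ by $C^2$.

The elements of order $2$ in $S$ commute with $\theta$ and change the signs of $s$ and $t$ independently. By \eqref{st}, there is therefore exactly one class of dense pairs of type $(\tb',\tb)$ for which $C$ has given eigenvalues, provided that no $x_j$ and no $x_i/x_j$ is $-1$, and there is none otherwise. By Scott's lemma for $\mathfrak g_2$, the element $C$ is regular. This proves (2). These systems are linearly rigid by \eqref{count}, as $25+19+7=51$. This gives the construction in both cases.

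The condition on the eigenvalues says that ${\rm Ad}(C)$ has no eigenvalue $-1$. So the classes $C$ which occur are exactly those for which $C^2$ is regular. Thus in (3), $N$ is the number of classes of square roots of a given regular element $B=B_sB_u$. Such a root has unipotent part $B_u^{1/2}$. Its semisimple part commutes with the regular unipotent element $B_u$ of $Z=C_{G_2}(B_s)$, so it is central in $Z$ \cite{Steinberg}. Conjugate roots are conjugate under $Z$. Hence $N$ is the number of square roots of $B_s$ in the centre of $Z$. For $Z$ a torus, $\GL_2$, $\SL_3$, $G_2$, $\SO_4$ this number is $4,2,1,1,0$ respectively, which proves (3).

\subsection{The case $P_3$}

Here $m=4$. The indices $3,2,2$ of $B$ at $1$ become $1,0,0$, and the two zero indices at $z^{\pm1}$ give new blocks of $B'$. So $W$ has rank $5$. If $y=1$, then $h'$ would have two blocks of size $3$, by Prop.~\ref{T}(2). Hence $y\ne1$, and the Jordan forms of $W$ are
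\[ D_z,\qquad(Q_y,Q_y,1),\qquad(Q_z,Q_z,1). \]
Thus $W$ has a unique lift $H$ to $\Sp_4$ with $h_H\sim(Q_y,1_2)$ and $B_H\sim(Q_z,1_2)$, and then $A_H\sim\epsilon[p_z^2]$ with $\epsilon=\pm1$. Neither $h_H$ nor $B_H$ is conjugate to another scalar multiple of itself. By Lemma~\ref{wedge}, the classes of the $V$ correspond bijectively to the classes of irreducible symplectic $H$ with these Jordan forms.

We claim that $V$ lies in a conjugate of $G_2$ if and only if $A_H\sim[p_z^2]$. If $A$ has the eigenvalue $-1$, then Prop.~\ref{crit}(1) applies. In that case either $z^2=-1$, and the sign does not matter, or $z=-1$, and Scott's lemma excludes $\epsilon=-1$ because $3+2+2<8$. Otherwise write $h=h_1h_2$ as in Prop.~\ref{crit}. By Prop.~\ref{T}, $T_z(A,h_1,h_2)=(A',h_1',h_2')$ is orthogonal and $h_1'h_2'=h'$. The unipotent lifts of the $h_i'$ are transvections. Their product fixes a plane pointwise, so it is $h_H$ and not $-h_H$. Therefore
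\[ \sigma(A,h_1,h_2)=\Bigl(\frac4{\tau+2}\Bigr)^2\,\frac{\tr B_H}{\tr A_H}=\frac{8\epsilon}{\tau(\tau+2)}=\epsilon\,\frac{1+\tr B}{1+\tr A}, \]
and the claim follows from Prop.~\ref{crit}(2). By Lemma~\ref{dense}, $N$ is the number of $H$ with $A_H\sim[p_z^2]$.

Move the point of $A$ to $\infty$ and put $K=\MC_{-1}(B_H,h_H^{-1})$. It has rank $4$ if $z\neq-1$, and rank $3$ if $z=-1$. Let $K^+$ be $K$ or $K\oplus1$ accordingly. By Thm.~\ref{katz}, our $H$ correspond bijectively to the irreducible orthogonal $K$ of this rank for which $K^+$ has the Jordan forms
\[ Q_\zeta\otimes Q_\zeta,\qquad Q_\eta\otimes Q_\eta,\qquad\J(2)\otimes Q_{\zeta^2},\qquad\text{where }\zeta^2=-z,\ \eta^2=-y . \]
Fix $\zeta$. Lifting to $\SL_2\times\SL_2$, we get $K^+=L_1\otimes L_2$, where for a suitable choice of $\eta$ the factors have the Jordan forms
\[ L_1:(Q_\zeta,Q_\eta,\J(2)),\qquad L_2:(Q_\zeta,Q_\eta,Q_{\zeta^2}). \]
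They are irreducible, since $K^+$ has no invariant plane. By Lemma~\ref{levelt}, applied after a twist, such $L_1,L_2$ exist if and only if
\[ \eta\notin\Sigma=\{\zeta^{\pm1},\zeta^{\pm3}\}, \]
and they are then unique and linearly rigid. This gives the construction.

Each such $\eta$ yields an irreducible $K$. Indeed, $L_1$ is irreducible and contains a unipotent element, so it is dense in $\SL_2$. If $z=-1$, then $L_2\cong L_1$ and $K=\Sym^2L_1$. Otherwise $Q_{\zeta^2}$ is semisimple. The Zariski closure of the monodromy in $\SL_2\times\SL_2$ then contains the unipotent part $(\J(2),1)$ of the third element, and hence all of $\SL_2\times1$. So $L_1\otimes L_2$ is irreducible.

The choices $\eta$ and $-\eta$ yield different $K$. For $K$ determines $L_1$ up to a quadratic twist, and so it determines the product $2(\zeta+\zeta^{-1})(\eta+\eta^{-1})$ of the three traces. This product is nonzero because $y,z\ne1$.

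Thus $N$ is the number of square roots of $-y$ outside $\Sigma$. The set $\Sigma$ contains such a root if and only if $y\in\{z^{\pm1},z^{\pm3}\}$. If it contains both, then their quotient $-1$ is $\zeta^{\pm2}$, $\zeta^{\pm4}$ or $\zeta^{\pm6}$. The first means $z=1$ and the last means $y=1$, so $z^2=\zeta^4=-1$. In that case $\Sigma$ consists of all primitive eighth roots of unity. This proves (4).

\subsection{The case $P_5$}

Here $m=4$ and $a_\omega=3$, so \eqref{blocks} forces $y\ne\omega^{\pm1}$. Assume this, and let $x^2=y$. By the case $P_1$ there is a dense pair $(A_0,h)$ with the types $(\td(-\omega),\ta,\te(-1,x,-x^{-1}))$. The tuple $(A_0^2,A_0^{-1}hA_0,h)$ has product $(A_0h)^2$ and the types $(\ta',\ta,\ta,\tc(y))$. It generates a subgroup of index at most $2$, which is dense. So $N\ge1$.

Now let $V$ be any dense tuple of these types. Under $T_\omega$ the indices $(-1,-1,-1,0)$ at $\omega^{\pm1}$ rise by one. The indices at $1$ are $(-1,1,1,1)$ if $y\ne1$, and $(-1,1,3,3)$ if $y=1$, and they fall by two. So $W$ has rank $6$ or $4$ respectively. Put $W^+=W$ and $Q=Q_y$ in the first case, and $W^+=W\oplus1\oplus1$ and $Q=1_2$ in the second. On $W^+$ we have $A'\sim(\J(3),1_3)$ and $B'\sim(\omega,\omega^{-1},Q,Q)$. Hence $W^+\cong\Lambda^2H$, where $h_{1,H},h_{2,H}$ are transvections and
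\[ A_H\sim(\J(2),\J(2)),\qquad B_H\sim\epsilon\,(\omega Q,\omega^{-1}1_2),\quad\epsilon=\pm1 . \]

We claim that $\epsilon=1$. The linear form $X\mapsto\tr(AX)$ on $\mathfrak g_2$ is invariant under $C_{G_2}(A)=\SL_3$, so it vanishes. Taking $X=h_1-1$ gives $\tr(Ah_1)=\tr A$. Also, $Ah_1$ has the eigenvalue $\omega$, because the $\omega$-eigenspace of $A$ meets the fixed space of $h_1$. By \eqref{trace} with $x_1=\omega$, the elements $Ah_1$ and $A$ have the same eigenvalues.

The first diagonal block $R_{11}$ of $R$ is the function of the pair $(A,h_1)$. By Lemma~\ref{R}(2) we get $\det R_{11}=1$, hence $\det R_{11}'=\varphi_\omega^2$. So all eigenvalues of $A'h_1'$ are cube roots of unity. On the other hand, $A_Hh_{1,H}=B_Hh_{2,H}^{-1}$ differs by rank one from each of $A_H$ and $B_H$. It therefore has the eigenvalues $1$ and $\epsilon\omega^{-1}$, and its alternating square has the eigenvalue $\epsilon\omega^{-1}$. This proves the claim.

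If $y\ne1$, then $H$ is irreducible, and it is linearly rigid because $8+10+10+6=2\cdot4^2+2$. If $y=1$, we can take $W=L_1\otimes L_2$ and $H=L_1\oplus L_2$ with irreducible factors in $\SL_2$. On each factor, exactly one of the two transvections is nontrivial, and $A_H,B_H$ act as $\J(2),Q_\omega$. So the $L_j$ are unique and linearly rigid by Lemma~\ref{levelt}. In both cases we obtain the construction and $N=1$. This completes the proof of Thm.~\ref{main}. \qed

\begin{proof}[Proof of Thm.~\ref{intro}]
Only the last assertion remains. If $\LL$ has quasi-unipotent local monodromy, all eigenvalues and convolution parameters used above are roots of unity. The linearly rigid systems from which we started are then motivic by \cite[Chap.~8]{Katz96}. This property is preserved by pullbacks, by direct summands, by tensor operations (the K\"unneth formula), and by $\MC_\lambda$ for $\lambda$ a root of unity (\cite[Chap.~8]{Katz96}, cf.\ \cite[Section~1.2]{DR06}).
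\end{proof}

\begin{rem}\label{tables}
We compare Thm.~\ref{main} with the tables of \cite[Thm.~5.1]{DR11}, in the arXiv version and with our names for the parameters. In $P_1$, the rows 1--5, 6--10 and 19--25 are the cases $z^2=-1$, $z=-1$ and $z=\omega^{\pm1}$, and the rows 11--18 cover all other $z$. In $P_3$, the rows 5--8 have $y=-1$ and the rows 9--12 have $y\neq\pm1$; the two equations in the second row 11 are to be read as alternatives. The statements agree except at the following special values.
\begin{enumerate}
\item In the rows 3, 4, 13 and 16 of $P_1$, the condition that $z$ is not an eigenvalue of the regular class is missing or incomplete. In row 3 of $P_5$, the condition $y^3\ne1$ appears only in the proof. Both are forced by \eqref{blocks}.
\item In row 7 of $P_3$, the number is $1$ rather than $2$ when $z^3=-1$. This is the exception recorded in row 11, taken at $y=-1$.
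\end{enumerate}
Part (2) of Thm.~\ref{main} recovers, over $\CC$, the classification of \cite[Section~1.3]{DR10}.
\end{rem}

\end{document}
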